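\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\begin{document}

\begin{center}
\large\bf Fano hypersurfaces of index two:\\
a short proof of Pukhlikov's theorem
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Pukhlikov showed that the only structures of a rationally connected
fibre space on a Zariski general hypersurface of degree $M$ in
$\PP^{M+1}$, for $M$ large enough, are the pencils of hyperplane
sections. We give a short proof, valid for $M\geq 13$. A generic
projection reduces the infinitely near case to one estimate for
cycles of codimension two. The same estimate handles the fibres of
the pencils, including the singular ones. Maximal subvarieties of
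codimension two are found by means of their tangent lines. No
resolution graphs and no computer calculations are used.

Bibliography: 16 titles.
\end{quote}

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\CC$. Let
$V\subset\PP=\PP^{M+1}$ be a smooth hypersurface of degree $M$ and
$H$ the class of its hyperplane section, so that
$\mathop{\rm Pic}V={\mathbb Z}H$ and $K_V=-2H$. Projection from a
linear subspace $P\subset\PP$ of codimension two gives a map
$\pi_P\colon V\dashrightarrow\PP^1$, whose general fibre is a Fano
hypersurface of index one.

By a {\it rationally connected fibre space} we mean a surjective
morphism $\lambda\colon Y\to S$ of projective varieties with
rationally connected base and general fibre. As usual, $S$ is
understood to be normal and $0<\dim S<\dim Y$.

{\bf Theorem 1.} {\it Let $M\geq 13$ and let $V$ be Zariski general.
Suppose that $\lambda\colon Y\to S$ is a rationally connected fibre
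space and $\chi\colon V\dashrightarrow Y$ is birational. Then there
are a linear subspace $P\subset\PP$ of codimension two and an
isomorphism $\beta\colon\PP^1\to S$ such that}
$$
\lambda\circ\chi=\beta\circ\pi_P.
$$

The theorem is due to Pukhlikov \cite{P16}, who states it for
$M\geq 14$ in the preprint of 2013 and for $M\geq 16$ in the journal
version. Our aim is a simpler proof. The bound 13 is a by-product.

{\bf Corollary 1.} {\it The variety $V$ is not birational to a
rationally connected fibre space over a base of dimension $\geq 2$.
In particular, it is not rational. Moreover,
$\mathop{\rm Bir}V=\mathop{\rm Aut}V$.}

{\bf Proof.} The first two claims are immediate. By Theorem 1 a
birational self-map takes pencils of hyperplane sections to such
pencils. So it preserves the system $|H|$ and is linear. Q.E.D.

\vspace{0.2cm}
{\bf 0.2. The regularity conditions.} From now on $M\geq 13$. In
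affine coordinates centred at a point $o\in V$, write the equation
of $V$ as $q_1+\dots+q_M=0$, with $q_i$ homogeneous of degree $i$.
We regard $T_oV=\{q_1=0\}$ as a vector space, and write
$\overline L$ for the closure in $\PP$ of a subspace $L\subset T_oV$.
Call $V$ {\it regular} if it is smooth and satisfies the following
two conditions at every point.

(R1) The forms $q_2,\dots,q_M$ are a regular sequence on $T_oV$.

(R2) The forms $q_2,\dots,q_{M-c-1}$ are a regular sequence on every
subspace $L\subset T_oV$ of codimension $c\in\{1,2,3\}$.

Both follow from the first of the four conditions in the preprint
\cite{P16}.

{\bf Theorem 2.} {\it A Zariski general hypersurface $V$ is regular.}

\vspace{0.2cm}
{\bf 0.3. Plan of the proof of Theorem 1.} A linear system is
{\it mobile} if it has no fixed components. A {\it non-canonical
centre} of a pair is the centre of an exceptional divisor with
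negative discrepancy. We deduce Theorem 1 from the next two
statements, in which $V$ is regular and $\Sigma\subset|2nH|$,
$n\geq 1$, is a mobile system.

{\bf Theorem 3.} {\it If $B\subset V$ is an irreducible subvariety of
codimension two and $\mult_B\Sigma>n$, then $B=V\cap P$ for a linear
subspace $P\subset\PP$ of codimension two.}

{\bf Theorem 4.} (a) {\it The pair $(V,\frac1n\Sigma)$ has no
non-canonical centres of codimension $\geq 3$.}

(b) {\it For every hyperplane section $F\subset V$ and every
effective $\QQ$-divisor $D\sim_{\QQ}H|_F$ on it, the pair $(F,D)$ is
canonical.}

Section 1 contains this deduction and the proof of Theorem 2.
Theorem 3 is proved in Section 2. In Section 3 we bound from above
the multiplicities of a cycle of codimension two, at a point and
after one blow up. In Section 4 we show that a counterexample to
either part of Theorem 4 would violate these bounds.

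\vspace{0.2cm}
{\bf 0.4. Historical remarks.} The division of the problem into
maximal subvarieties, the infinitely near case and the study of the
fibres is taken from \cite{P16}. There the infinitely near case is
split into six cases. Counting multiplicities on a resolution graph
gives inequalities of the form
$\mult_oZ+\mult_BZ^+>12n^2$ for the self-intersection $Z$. These are
then refined according to the geometry of $B$, and many of the
subcases end in a linear program checked by computer. The extension
to singular hypersurfaces \cite{P17} relies on \cite{P16} at smooth
points, and on \cite{P15} for the fibres. Zhuang's method \cite{Zh}
greatly simplified the theory in index one. In higher index it gives
a conditional statement in large dimension (see the appendix to
\cite{Zh}, written with Stibitz).

Most of our tools are also due to Pukhlikov. Hypertangent divisors
and the dimension count of Subsection 1.3 come from \cite{P98}. The
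connectedness principle is used to produce linear subspaces in an
exceptional divisor in \cite{P05,P10,P16}. Section 2 is a variant of
the cone technique, with tangent lines in place of the secant lines
of \cite{P16}. The projection of a self-intersection onto a divisor
was introduced in \cite{P02} and developed by de Fernex, Ein and
Musta\c t\u a. The first half of Subsection 4.4 follows their proof
of \cite[Theorem 1.1]{dFEM}.

What we add is the following. We keep track of the centre $B$ on the
blow up under the projection. This forces $\deg B\leq 2$ and so
removes most of the case analysis. The two remaining possibilities
for $B$ are excluded by Proposition 3.2, which concerns arbitrary
cycles on $V$ and therefore applies to divisors on the fibres as
well. No statement of \cite{P15,P16,P17} is used below.

\section{Pencils of hyperplane sections}

We list the known facts that we need, derive Theorem 1 from Theorems
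2--4, and prove Theorem 2.

{\bf 1.1. Standard facts.} We abbreviate ``log canonical'' to lc. The
order of a linear system along a valuation is the least order of its
members. When we test log canonicity, the system in $\frac1n\Sigma$
may be replaced by its general member. We use Bertini's theorem
freely: restriction to a general member of a free linear system
preserves log resolutions, and so discrepancies and non-lc loci. It
also preserves the multiplicity of a given cycle along a given
subvariety.

(F1) By the Lefschetz theorem, a subvariety of $V$ of codimension
$<M/2$ has degree divisible by $M$. Hence a linear subspace of
codimension $\leq 4$ in $\PP$ meets $V$ properly, in an irreducible
reduced scheme. Hyperplane sections of $V$ have isolated
singularities, since the Gauss map of $V$ is finite.

(F2) If $Z$ is an effective $\QQ$-cycle of codimension two and degree
$M$ on $V$, then $\mult_WZ\leq 1$ for every subvariety $W$ of
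dimension $\geq 2$. See \cite[Proposition 5]{P02}, restated in
\cite[Section 4]{dFEM}.

(F3) If an effective $\QQ$-divisor has multiplicity $\leq 1$ at a
smooth point of a variety, then the pair is canonical, hence lc, near
that point \cite[3.14.1]{Kol}.

(F4) {\it Inversion of adjunction} \cite{Kaw}. Let $X$ be a normal
Gorenstein variety, $F\subset X$ a normal prime Cartier divisor and
$\Delta$ an effective $\QQ$-Cartier $\QQ$-divisor not containing $F$.
Then $(X,F+\Delta)$ is lc at a point of $F$ if and only if
$(F,\Delta|_F)$ is.

(F5) {\it The connectedness principle.} Let $o\in X$ be a log
terminal point and $\Delta$ an effective $\QQ$-Cartier $\QQ$-divisor.
On a log resolution of $(X,\Delta)$, the union of the divisors of
discrepancy $<-1$ has connected intersection with the fibre over $o$.
This is \cite[Theorem 5.48]{KM} for $(X,(1-\varepsilon)\Delta)$ with
small $\varepsilon>0$.

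(F6) {\it Corti's inequality} (\cite[Theorem 3.1]{Co},
\cite[Theorem 2.1]{dFEM}). Let $D_1,D_2$ span a pencil $\Sigma$ on a
smooth variety $X$, and let $W$ be a component of $D_1\cap D_2$ of
codimension two. Let $U\supset W$ be a prime divisor, smooth at the
generic point of $W$, and let $a\geq 0$. If $(X,\frac1n\Sigma-aU)$ is
not lc at that point, then the coefficient of $W$ in $D_1\cdot D_2$
exceeds $4(1+a)n^2$.

(F7) {\it The $4n^2$-inequality} \cite[Chapter 2]{P13}. Let $\Sigma$
be a mobile system on a smooth variety $X$, and $W$ a non-canonical
centre of $(X,\frac1n\Sigma)$ of codimension $\geq 3$. Then
$\mult_W(D_1\cdot D_2)>4n^2$ for general $D_1,D_2\in\Sigma$.

\vspace{0.2cm}
{\bf 1.2. Proof of Theorem 1.} Let $V$ be regular. Take the system
$|2A|$ for a very ample divisor $A$ on $S$, pull it back to $Y$, and
let $\Sigma\subset|2nH|$ be its strict transform on $V$.

We first recall the Noether--Fano argument. Let $V'$ be a normal
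Gorenstein projective model of $V$ and $\Sigma'$ the strict transform
of $\Sigma$. {\it If $t>0$ and $K_{V'}+t\Sigma'$ is $\QQ$-linearly
equivalent to an effective divisor, then $(V',t\Sigma')$ is not
canonical.} Indeed, otherwise $K_{\widetilde V}+t\widetilde\Sigma$
would be $\QQ$-effective on a common resolution $\widetilde V$ of
$V'$ and $Y$. But on a general fibre of $\widetilde V\to S$ this
class restricts to the canonical class, and that fibre is rationally
connected of positive dimension.

Apply this to $V'=V$ and $t=1/n$. By Theorem 4(a) we get a
non-canonical centre $B$ of codimension two. Then
$\mu=\mult_B\Sigma>n$ by (F3), and $B=V\cap P$ by Theorem 3.

Let $V_P\subset V\times\PP^1$ be the blow up of $B$, with exceptional
divisor $E_B$. It is a normal hypersurface in $V\times\PP^1$. Its
fibres $F$ over $\PP^1$ are the hyperplane sections through $B$. We
have $K_{V_P}\sim-2H+E_B$ and $F\sim H-E_B$, so the strict transform
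of $\Sigma$ satisfies
$$
\Sigma_P\subset|-eK_{V_P}+2(\mu-n)F|,\qquad e=2n-\mu.
$$
On a fibre it cuts out divisors of class $eH|_F$. Hence $e\geq 0$.

Suppose that $e>0$. Then $(V_P,\frac1e\Sigma_P)$ has a non-canonical
centre $W$. Let $D\in\Sigma_P$ be general. If $W$ dominates $\PP^1$,
then $(F,\frac1eD|_F)$ is not canonical for a general fibre $F$. If
$W$ lies in a fibre $F$, then $(V_P,F+\frac1eD)$ is not lc along $W$,
so $(F,\frac1eD|_F)$ is not lc by (F4). Both conclusions contradict
Theorem 4(b).

Thus $e=0$ and $\Sigma_P\subset|2nF|$. This means that
$\lambda\circ\chi=\beta\circ\pi_P$ for a surjective morphism
$\beta\colon\PP^1\to S$. The general fibre of $\lambda$ is
irreducible, so $\beta$ has degree one. As $S$ is normal, $\beta$ is
an isomorphism. Q.E.D.

\vspace{0.2cm}
{\bf 1.3. Regular hypersurfaces.} Let us prove Theorem 2. Fix a point
$o$, a linear form $q_1\neq 0$ and a subspace $L\subset\{q_1=0\}$ of
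dimension $k=M-c$, where $0\leq c\leq 3$. The forms $q_i|_L$,
$i\geq 2$, vary freely and independently.

Suppose that their regularity first fails at $q_i$. Then $q_i$
vanishes on a component $\Gamma$ of the cone
$\{q_2=\dots=q_{i-1}=0\}\subset L$, and $\dim\Gamma=k-i+2$. A general
linear projection $\Gamma\to\CC^{k-i+2}$ is surjective, so no
non-zero form pulled back from $\CC^{k-i+2}$ vanishes on $\Gamma$.
This failure therefore imposes at least $\binom{k+1}{i}$ conditions.

For (R1) we have $k=M$ and $2\leq i\leq M$. This gives at least $M+1$
conditions, while $o\in V$ depends on $M$ parameters. For (R2) we
have $2\leq i\leq k-1$. This gives at least $k(k+1)/2$ conditions,
while $(o,L)$ depends on $M+ck\leq 4k+3$ parameters. Since
$k\geq 10$, the conditions again outnumber the parameters. So the
non-regular hypersurfaces lie in a proper closed subset. Q.E.D.

\section{Maximal subvarieties of codimension two}

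Here we prove Theorem 3. Put $\mu=\mult_B\Sigma>n$. We show that the
tangent spaces of $B$ meet $V$ only in base points of $\Sigma$, and
deduce that they sweep out a linear subspace.

{\bf 2.1. Tangent lines.} Let $\widehat B$ be the closure of the set
of pairs $(p,T)$, where $p$ is a smooth point of $B$ and
$T\cong\PP^{M-2}$ is the embedded tangent space of $B$ at $p$. Put
$$
I=\{(p,T,x)\mid (p,T)\in\widehat B,\ x\in T\},
$$
and let $P\subset\PP$ be the image of $I$ under $(p,T,x)\mapsto x$.
Both $I$ and $P$ are irreducible and projective, and $\dim I=2M-4$.

For {\it every} $(p,T)\in\widehat B$ the space $T$ passes through $p$
and has codimension two in $\overline{T_pV}$. By (R2) the form $q_2$
at $p$ does not vanish on it. So $V\cap T$ has multiplicity exactly 2
at $p$. By (F1) it is irreducible and reduced.

{\bf Proposition 2.1.} {\it For a general $(p,T,x)\in I$, all points
of $V$ on the line $[p,x]$ lie in $\Bs\Sigma$.}

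{\bf Proof.} Let $f$ be the homogeneous equation of $V$. Define
$I_3\subset I$ by the equation
$\sum x_ix_j\partial_i\partial_jf(p)=0$. For $x\neq p$ it says that
$[p,x]$ has contact of order $\geq 3$ with $V$ at $p$. We have just
seen that $I_3$ contains no fibre of $I\to\widehat B$. Hence
$$
I_{\rm bad}=I_3\cap\{p\in\mathop{\rm Sing}B\}
$$
has codimension $\geq 2$ in $I$.

Our general triple lies outside $I_3$, with $p$ smooth on $B$ and
$x\notin V$. The fibre of $I\to P$ over $x$ has pure dimension
$\geq M-5$ and meets $I_{\rm bad}$ in codimension $\geq 2$. Cutting
this fibre by general very ample divisors through $(p,T,x)$, we find
an irreducible complete curve through that triple which misses
$I_{\rm bad}$. Let $\Gamma$ be its normalization and
$\rho_1\colon\Gamma\to B$ the first projection. The map $\rho_1$ is
not constant, because a smooth point of $B$ determines $T$. So
${\cal L}=\rho_1^*{\cal O}(1)$ has positive degree.

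Choose coordinates $(y:w)=(y_0:\dots:y_M:w)$ such that $x=(0:1)$ and
$f$ is monic in $w$. Write $\rho_1=(y(t):r_1(t))$ in terms of
sections of ${\cal L}$. After replacing $\Gamma$ by a smooth finite
cover, we have
$$
f(y(t),w)=\prod_{i=1}^M(w-r_i(t)),\qquad r_i\in H^0(\Gamma,{\cal L}).
$$
The roots have no poles since the polynomial is monic. Each of them
gives a morphism $\rho_i=(y:r_i)\colon\Gamma\to V$ with
$\rho_i^*{\cal O}(1)={\cal L}$. The lines $[\rho_1(t),x]$ are tangent
to $V$, and simply tangent for general $t$. So we may assume that
$r_2=r_1$ and that $s_i=r_i-r_1\neq 0$ for $i\geq 3$.

Fix $i\geq 3$ and a zero $t_0$ of $s_i$. The corresponding triple lies
in $I_3$, so $B$ is smooth at the point $\rho_1(t_0)=\rho_i(t_0)$.
Work in an affine chart $y_j=1$ around that point, and let $h$ be a
polynomial vanishing on $B$. For $t$ near $t_0$ the $w$-direction is
tangent to $B$ at $\rho_1(t)$. Thus $h$ and $\partial h/\partial w$
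both vanish at $\rho_1(t)$, and by Taylor's formula $h\circ\rho_i$ is
divisible by $s_i^2$.

At a smooth point of $B$, the equation $g$ of a member of $\Sigma$
lies in the $\mu$-th power of the ideal of $B\subset V$. Therefore
$\rho_i^*g\in H^0({\cal L}^{2n})$ is divisible by
$s_i^{2\mu}\in H^0({\cal L}^{2\mu})$ on the whole of $\Gamma$. As
$\mu>n$, we get $\rho_i^*g=0$. So $\rho_i(\Gamma)\subset\Bs\Sigma$
for $i\geq 3$, and for $i=1,2$ this is clear. Q.E.D.

\vspace{0.2cm}
{\bf 2.2. The tangent variety.} Let $(p,T)\in\widehat B$ be general.
The irreducible hypersurface $V\cap T$ in $T$ is not a cone with
vertex $p$, so its general point lies on a general line through $p$
in $T$. By Proposition 2.1, $V\cap T\subset\Bs\Sigma$.

The divisor $\{x\in V\}$ on $I$ contains no fibre of
$I\to\widehat B$, so all its components dominate $\widehat B$. It
follows that $V\cap P\subset\Bs\Sigma$. Since $\Sigma$ is mobile,
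$\dim P\leq M-1$. Since $P$ strictly contains $B$, equality holds.

Suppose that $P$ is not linear, and take a general point $x\in P$.
The intersection of $P$ with its embedded tangent space at $x$ has
dimension $\leq M-2$, and contains every $T$ passing through $x$. So
there are finitely many such $T$. But the fibre of $I\to P$ over $x$
has dimension $M-3$. Hence for one of these $T$ the points $p$ with
$(p,T)\in\widehat B$ form a set of dimension $M-3$. All of them are
singular on $V\cap T$, which is reduced of dimension $M-3$. This is
impossible.

Thus $P$ is a linear subspace of codimension two containing $B$, and
$B=V\cap P$ by (F1). Theorem 3 is proved.

\section{Infinitely near case. I. Upper bounds for multiplicities}

Fix a point $o$ on the regular hypersurface $V$. Let $V^+\to V$ be its
blow up, with exceptional divisor $E=\PP(T_oV)$. Strict transforms are
marked by $+$. For a cycle $\Gamma$ put $b(\Gamma)=\deg\Gamma/M$. The
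goal of this section is Proposition 3.2.

{\bf 3.1. Hypertangent divisors.} On $V$ the polynomial
$f_i=q_1+\dots+q_i$, $1\leq i\leq M-1$, is equal to
$-q_{i+1}-\dots-q_M$. Let $\Gamma\ni o$ be an irreducible subvariety
of $V$ of dimension $\geq 2$. We use the following observation.

$(*)$ If $q_{i+1}$ does not vanish on the tangent cone of $\Gamma$ at
$o$, then $f_i$ does not vanish on $\Gamma$. In that case, for some
component of $\Gamma\cdot\{f_i=0\}$ the ratio $\mult_o/\deg$ is at
least $(i+1)/i$ times the ratio for $\Gamma$.

{\bf Proposition 3.1.} {\it Let $Y$ be the section of $V$ by a linear
subspace of codimension $c\in\{0,1,2,3\}$, passing through $o$ and
smooth there. An effective cycle $\Gamma$ of codimension
$j\in\{2,3\}$ on $Y$ satisfies}
$$
\mult_o\Gamma\leq (j+1)\,\frac{M-1}{M-c-1}\,b(\Gamma).
$$

{\bf Proof.} We may assume that $\Gamma$ is irreducible and contains
$o$. Put $k=M-c$. We apply $(*)$ repeatedly until we reach a curve.
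For a subvariety of codimension $l\leq k-3$ in $Y$ we can take some
$i\leq l+1$, since $q_2,\dots,q_{l+2}$ is a regular sequence on
$T_oY$. For a surface we can take some $i\leq M-1$, by (R1). On the
final curve the ratio is at most 1, so
$$
1\geq\frac{\mult_o\Gamma}{\deg\Gamma}\cdot
\prod_{l=j}^{k-3}\frac{l+2}{l+1}\cdot\frac{M}{M-1}
=\frac{\mult_o\Gamma}{b(\Gamma)}\cdot\frac{k-1}{(j+1)(M-1)}.
$$
Q.E.D.

For $M\geq 13$ this gives the following bounds.
\begin{equation}\label{table}
\begin{array}{c|cccc}
(c,j)&(0,2)&(0,3)&(1,2)&(3,2)\\ \hline
\mult_o\Gamma/b(\Gamma)\leq&3&4&10/3&4
\end{array}
\end{equation}

\vspace{0.2cm}
{\bf 3.2. An inequality on a surface.} Let $L\subset T_oV$ be a
subspace and $\Lambda=\PP(L)\subset E$. Let
${\mathfrak m}\subset{\cal O}_{o,V}$ be the maximal ideal. Denote by
${\mathfrak q}$ the ideal generated by ${\mathfrak m}^2$ and the
linear forms vanishing on $L$. On $V^+$ it generates
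${\cal I}_\Lambda(-E)$, where ${\cal I}_\Lambda$ is the ideal of
$\Lambda\subset V^+$. The next lemma is a form of Teissier's
inequality for mixed multiplicities.

{\bf Lemma 3.1.} {\it Let $\Gamma$ be an effective 2-cycle on $V$ and
$\ell\subset\Lambda$ a line. If the divisors of
$g,g'\in{\mathfrak q}$ meet $\Gamma$ properly at $o$, then}
$$
(\Gamma\cdot\{g=0\}\cdot\{g'=0\})_o\geq 4\mult_\ell\Gamma^+.
$$

{\bf Proof.} We may assume that $\Gamma$ is an irreducible surface and
$\ell\subset\Gamma^+$. On a resolution of $\Gamma^+$, let
${\mathfrak m}$ and ${\cal I}_\Lambda$ generate ${\cal O}(-A)$ and
${\cal O}(-A')$. The effective divisors $A,A'$ lie over $o$. The left
hand side is the Samuel multiplicity of the ideal $(g,g')$ on
$\Gamma$. It is at least that of ${\mathfrak q}$, which equals
$-(A+A')^2$ (see \cite[Section 4.3]{Ful} or
\cite[Section 1.6.B]{Laz}). The intersection form on the curves over
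$o$ is negative definite, so
$$
-(A+A')^2=-(A-A')^2-4A\cdot A'\geq -4A\cdot A'.
$$
On these curves $-A$ is the pull back of the hyperplane class of $E$.
So every component of $A'$ contributes a non-negative amount to
$-A\cdot A'$. The components dominating $\ell$ together contribute
the Samuel multiplicity of ${\cal I}_\Lambda$ in
${\cal O}_{\ell,\Gamma^+}$, which is at least $\mult_\ell\Gamma^+$.
Q.E.D.

\vspace{0.2cm}
{\bf 3.3. The main estimate.}

{\bf Proposition 3.2.} {\it Let $B\subset E$ be either an irreducible
subvariety of codimension 2 and degree 2, or a linear subspace of
codimension 3. Every effective cycle $Z$ of codimension two on $V$
satisfies}
$$
\mult_BZ^+\leq b(Z)\quad\mbox{and}\quad
\mult_oZ+\mult_BZ^+\leq 3b(Z).
$$

{\bf Proof.} Both inequalities are linear in $Z$, so we assume that
$Z$ is irreducible. Write $m=\mult_oZ$, $m_B=\mult_BZ^+$ and
$b=b(Z)$. By (\ref{table}) we have $m\leq 3b$. So we may assume that
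$B$ lies in $Z^+\cap E$, the projectivized tangent cone of $Z$.

{\it The quadric case.} Here $B$ is a quadric hypersurface in a
hyperplane $\PP(L)\subset E$. The cycle $Z^+\cdot E$ has degree $m$,
whence $m\geq 2m_B$. It is therefore enough to prove that
$m+m_B\leq 3b$.

By (R2) the forms $q_2,q_3$ do not both vanish on $B$. By $(*)$ and
the entry $(0,3)$ of (\ref{table}) we get $\frac32m\leq 4b$, that is,
\begin{equation}\label{e2}
m\leq\tfrac83b.
\end{equation}
If $Z=V\cap\overline L$, then $b=1$, $m=2$ and $m_B\leq 1$, and we
are done. Otherwise, let $Y$ be the section of $V$ by a general
hyperplane containing $\overline L$. It is smooth at $o$, and by (F1)
it does not contain $Z$. Write $Z^+\cdot Y^+=(Z\cdot Y)^++N$, where
the effective cycle $N$ lies in $E$. As $B\subset Y^+$, we have
$N\geq m_BB$. Intersecting with $E$ and taking degrees gives
$\mult_o(Z\cdot Y)=m+\deg N$. So the entry $(1,2)$ of (\ref{table})
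yields
\begin{equation}\label{e3}
m+2m_B\leq\tfrac{10}{3}b.
\end{equation}
The sum of (\ref{e2}) and (\ref{e3}) is $2(m+m_B)\leq 6b$, as
required.

{\it The linear case.} Now $B=\PP(L)$, where $L\subset T_oV$ has
codimension 3. By (R2) the form $q_2$ does not vanish on $B$, so
$(*)$ and (\ref{table}) give $2m\leq 4b$. It is therefore enough to
prove that $m_B\leq b$.

The variety $\Theta=V\cap\overline L$ is irreducible and reduced of
codimension 4 in $V$, with $b(\Theta)=1$ and $\mult_o\Theta=2$. Let
$H_1,H_2,H_3$ be sections of $V$ by general hyperplanes containing
$\overline L$. Their intersection $Y$ is smooth at $o$. The base
locus of such sections is $\Theta$, so we can form the cycles
$$
Z_1=Z\cdot H_1,\qquad Z_1\cdot H_2=a\Theta+Z',\qquad Z'\cdot H_3,
$$
where $a\geq 0$ and $Z'$ does not have $\Theta$ as a component. The
last cycle has codimension two on $Y$. By the entry $(3,2)$ of
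(\ref{table}),
\begin{equation}\label{e4}
\mult_o(Z'\cdot H_3)\leq 4(b-a).
\end{equation}

The divisor $H_1^+$ cuts out on $E$ a general hyperplane through $B$.
It contains no component of $Z^+\cap E$, as these have codimension 2
in $E$. So $Z_1^+=Z^+\cdot H_1^+$ and $\mult_BZ_1^+\geq m_B$. Take a
general linear subspace $\Pi\cong\PP^6$ through $o$. Then
$\Gamma=Z_1\cdot\Pi$ is a 2-cycle, and $\Gamma^+$ has multiplicity
$\geq m_B$ along the line $\ell=\PP(L\cap\Pi)$.

Let $g\in{\mathfrak q}$ be general. On each branch at $o$ of the
1-cycle
$$
\Gamma\cdot H_2=a\,\Theta\cdot\Pi+Z'\cdot\Pi,
$$
the function $g$ has the least order among all elements of
${\mathfrak q}$. On $\Theta$ the ideal ${\mathfrak q}$ restricts to
${\mathfrak m}^2$, so $(\Theta\cdot\Pi\cdot\{g=0\})_o=4$. On the
branches of $Z'\cdot\Pi$ the order of $g$ is at most that of the
equation of $H_3$, which lies in ${\mathfrak q}$. Lemma 3.1 and
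(\ref{e4}) now give
$$
4m_B\leq(\Gamma\cdot H_2\cdot\{g=0\})_o
\leq 4a+\mult_o(Z'\cdot H_3)\leq 4b.
$$
Q.E.D.

\section{Infinitely near case. II. Reduction to dimension three}

In this section we prove both parts of Theorem 4 at once. We cut down
to a small linear section and, in case (a), project. In either case
we arrive at a non-lc divisor on a three-fold.

{\bf 4.1. Restriction to a linear section.} Assume that Theorem 4
fails, and let $W$ be a non-canonical centre which it forbids. In case
(a) we replace $\Sigma$ by the pencil spanned by two general members
$D_1,D_2$; then $W$ is still a non-canonical centre. Set
$$
\begin{array}{llll}
\mbox{in case (a):}& X=V,&\Delta=\frac1n\Sigma,&
Z=\frac{1}{4n^2}D_1\cdot D_2;\\[1mm]
\mbox{in case (b):}& X=F,&\Delta=D,& Z=D.
\end{array}
$$
In both cases $Z$ is an effective $\QQ$-cycle of codimension two on
$V$ with $b(Z)=1$. If $\dim W\geq 2$, then $X$ is smooth at the
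generic point of $W$, and $\mult_WZ>1$ by (F7) or (F3), respectively.
This contradicts (F2). So $\dim W\leq 1$.

Fix a general point $o\in W$ and use the notation of Section 3. By
(\ref{table}),
$$
m=\mult_oZ\leq 3.
$$
Let $\Pi\cong\PP^5$ be a general linear subspace through $o$. The
subscript 0 will denote restriction to $\Pi$. In particular,
$E_0=\PP(T_oV_0)$ is a general 3-plane in $E$.

In case (a), $X_0$ is a smooth four-fold. In case (b), it is a
three-fold, smooth at $o$ unless $F=V\cap\overline{T_oV}$. In the
latter event $o\in X_0$ is an ordinary double point, because by (R2)
the form $q_2$ has rank $\geq 4$ on $T_oV$.

{\bf Lemma 4.1.} {\it The pair $(X_0,\Delta_0)$ is not lc at $o$.}

{\bf Proof.} The pair $(X,\Delta)$ has a divisor with centre $o$ and
discrepancy $<1$. This is clear if $W=\{o\}$. If $W$ is a curve, take
a divisor of negative discrepancy over $W$ on a log resolution, and
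blow up a component of its fibre over $o$. As $o$ is general, the
discrepancy goes up by exactly 1.

Hence $(X,\Delta+H_1+H_2)$ is not lc at $o$ for general hyperplane
sections $H_1,H_2\ni o$. Now apply (F4) in turn to the $M-4$
hyperplanes which cut out $\Pi$. All the intermediate sections are
hypersurfaces with isolated singularities, so they are normal. Q.E.D.

\vspace{0.2cm}
{\bf 4.2. The centre on the blow up.} Call a divisorial valuation
{\it non-lc} for a pair if its discrepancy is $<-1$.

{\bf Lemma 4.2.} {\it There is an irreducible subvariety $B\subset E$,
either linear of codimension 3 or of codimension $\leq 2$, with the
following property. For general $\Pi$, the variety $C=B\cap E_0$ is
the centre on $X_0^+$ of a non-lc valuation $v$ of $(X_0,\Delta_0)$.}

{\bf Proof.} Let $\sigma\colon X^+\to X$ be the blow up of $o$, and let
$\delta\in\{1,2,3\}$ be the discrepancy of the blow up of $o\in X_0$.
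Let $N\subset X^+\cap E$ be the closed set of points at which
$$
(X^+,\ \sigma^*\Delta-\delta E|_{X^+})
$$
is not lc. It does not depend on $\Pi$. The restriction of this pair
to $X_0^+$ is the crepant pull back of $(X_0,\Delta_0)$, and $X_0^+$
is cut out by general members of the free system $|H-E|$. So
$N\cap E_0$ is the non-lc locus of that pull back over $o$. It is
non-empty by Lemma 4.1 and connected by (F5).

Let $B$ be a component of $N$ of maximal dimension. Its codimension in
$E$ is at most 3. If it equals 3, then $N\cap E_0$ is finite and
connected. It is thus a single point, and $\deg B=1$. In every case
$C=B\cap E_0$ is irreducible.

On a log resolution dominating $X_0^+$, choose a divisor of
discrepancy $<-1$ whose image contains $C$, and a subvariety of this
divisor that maps onto $C$. At the generic point of that subvariety,
take local parameters adapted to the normal crossing divisor. Give
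weight $t$ to the equation of the chosen divisor and weight 1 to the
other parameters. For large integers $t$ the resulting monomial
valuation is non-lc, and its centre is $C$. Q.E.D.

Put $m_B=\mult_BZ^+$. Since $\Pi$ is general,
\begin{equation}\label{e5}
\mult_oZ_0=m,\qquad\mult_CZ_0^+=m_B,\qquad\deg C=\deg B.
\end{equation}

{\bf Proposition 4.1.} {\it The variety $C$ is a point, a line or a
conic, and}
$$
m_B>\min(1,\,3-m).
$$

The proof occupies the next two subsections.

\vspace{0.2cm}
{\bf 4.3. Divisors on a three-fold.}

{\bf Lemma 4.3.} {\it Let $o\in R$ be a smooth point or an ordinary
double point of a three-fold. Let $R^+\to R$ be its blow up, with
exceptional plane or quadric $E_R$. Let $G$ be an effective
$\QQ$-Cartier $\QQ$-divisor on $R$ whose multiplicity at $o$, as a
cycle, is $m\leq 3$. If $C'\subset E_R$ is the centre of a non-lc
valuation of $(R,G)$, then $C'$ is a point, a line or a conic, and}
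$$
\mult_{C'}G^+>\min(1,\,3-m).
$$

{\bf Proof.} The variety $R^+$ is smooth along $E_R$. The crepant pull
back of $G$ is $G^++\gamma E_R$, where $\gamma=m-2$ at a smooth point
and $\gamma=(m-2)/2$ at a double point. In both cases
$\gamma\leq\gamma_+=\max(0,m-2)\leq 1$. So $C'\neq E_R$, and
$(R^+,G^++\gamma_+E_R)$ is not lc along $C'$. By (F3),
$$
\mult_{C'}G^+>1-\gamma_+=\min(1,\,3-m).
$$
The pair $(R^+,G^++E_R)$ is not lc along $C'$ either, so by (F4) the
same holds for $(E_R,G^+|_{E_R})$. If $C'$ is a curve, it therefore
has coefficient $>1$ in the 1-cycle $G^+|_{E_R}$. That cycle has
degree $m\leq 3$, whence $\deg C'\leq 2$. Q.E.D.

Taking $(R,G)=(X_0,Z_0)$ and using (\ref{e5}), we obtain Proposition
4.1 in case (b).

\vspace{0.2cm}
{\bf 4.4. Projection of the self-intersection.} Consider case (a), so
that $X_0=V_0$. Fix a general point $z\in C$. Then choose general
affine linear functions $y_1,y_2,y_3,w$ vanishing at $o$. They are
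local coordinates on $V_0$. We shrink $V_0$ around $o$ so that
$$
\pi=(y_1,y_2,y_3)\colon V_0\to R={\mathbb A}^3
$$
is a smooth morphism. The curve $\pi^{-1}(0)$ has a general tangent
direction $\xi\in E_0$ at $o$.

The germs of $D_1|_{V_0}$ and $D_2|_{V_0}$ at $o$ are given by coprime
Weierstrass polynomials $g_1,g_2$ in $w$. Let $r(y)\neq 0$ be their
resultant. The direct image of the germ of $Z_0$ is the divisor
$$
G=\pi_*Z_0=\frac{1}{4n^2}\mathop{\rm div}r.
$$
(This is an analytic germ. Replacing $r$ by a Taylor polynomial of
high order changes none of the orders and multiplicities used below,
so Lemma 4.3 applies to it.)

{\it The valuation $v$ induces a non-lc valuation of $(R,G)$.} The
restriction of $v$ to $\CC(R)$ is non-trivial, and its residue field
has transcendence degree at least $3-1=2$. So it is a multiple of
$\ord_U$, for a prime divisor $U$ over the origin on a smooth
birational model $R'\to R$ \cite[Lemma 2.45]{KM}. Let $a$ be the
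coefficient of $U$ in $K_{R'/R}$.

The variety $V'=R'\times_RV_0$ is smooth over $R'$ and birational to
$V_0$, and $K_{V'/V_0}$ is the pull back of $K_{R'/R}$. The centre of
$v$ on $V'$ is $U\times\{o\}$, which has codimension two. Near its
generic point $K_{V'/V_0}=aU'$, where $U'$ is the preimage of $U$.
Hence $(V',\frac1n\Sigma'-aU')$ is not lc at that point, $\Sigma'$
being the pull back of the pencil.

The pull backs of $g_1,g_2$ are monic polynomials in $w$, which reduce
to powers of $w$ over $U$. So they meet properly along $U\times\{o\}$,
and their intersection multiplicity there is $\ord_Ur$. By (F6),
$$
\ord_UG=\frac{1}{4n^2}\ord_Ur>1+a,
$$
as claimed.

{\it Comparison of the centres and multiplicities.} Near
$E_0\setminus\{\xi\}$ the map $\pi$ lifts to a smooth morphism
$\pi^+$ from $V_0^+$ to $R^+$. On $E_0\cong\PP^3$ it is the projection
from $\xi$ onto the plane $E_R$. The centre $C'$ of $\ord_U$ on $R^+$
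is the closure of the image of $C$. The point $\xi$ does not lie on
the curve $Z_0^+\cap E_0$, so
$$
G^+=\pi^+_*Z_0^+\quad\mbox{and}\quad\mult_0G=m.
$$
Thus Lemma 4.3 applies to $C'$. If $\dim C\geq 2$, then $C'=E_R$,
which the lemma excludes. So $C$ is a point or a curve. As $\xi$ is
general, $\deg C=\deg C'\leq 2$.

The fibre of $\pi^+$ through $z$ is a general line through $z$ in
$E_0$, with $\xi$ removed. It meets $Z_0^+$ at no other point. Nor
does it lie in the tangent cone of $Z_0^+$ at $z$, which has dimension
two. The projection therefore preserves the multiplicity at $z$, and
$$
m_B=\mult_zZ_0^+=\mult_{\pi^+(z)}G^+\geq\mult_{C'}G^+>\min(1,\,3-m).
$$
This completes the proof of Proposition 4.1.

\vspace{0.2cm}
{\bf 4.5. Exclusion of the infinitely near case.} By Lemma 4.2 and
Proposition 4.1, the subvariety $B\subset E$ is either linear of
codimension 3, or has codimension 2 and degree at most 2. If it is
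linear of codimension 2, replace it by one of its hyperplanes; this
does not decrease $m_B$. Now Proposition 3.2, with $b(Z)=1$, gives
$$
m_B\leq\min(1,\,3-m),
$$
contrary to Proposition 4.1. This proves Theorem 4, and with it
Theorem 1. Q.E.D.

\end{document}
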